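# Particle Production in the Interiors of Analytic Acoustic Black Holes Is Hotter than Hawking Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phonon creation inside the horizon of an acoustic black hole is studied for general analytic flow profiles, keeping both the effective potential and the transverse mass. The interior spectrum is shown to have an exponential tail whose temperature is finite and strictly higher than the Hawking temperature. The only exception is a flow with no scattering at all. More precisely, the decay exponents of the interior spectrum and of the exterior reflection probability add up to at most the inverse Hawking temperature. The inequality is sharp.

## I. Introduction

An acoustic black hole (BH) [1] in a Bose-Einstein condensate (BEC) can be observed on both sides of its horizon. Outside, the emission has a universal form [2]. Whatever the flow, it is a Planck spectrum at temperature $T_H=1/\beta_H$, multiplied by a gray-body factor $\Gamma(\omega)\le1$. It is natural to ask whether any equally general statement holds inside.

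Balbinot, Fabbri, Dudley and Anderson [3] found that the interior spectrum is not thermal in two toy models, where the scattering terms are replaced by delta functions or by steps. In both models it decays as a power of the frequency. Non-thermal spectra were later found numerically for two more realistic flows [4]. The power laws, however, come from the singularities of the model potentials. These examples leave open whether a sufficiently regular flow could have an interior spectrum that is again a Planck factor at $T_H$ times a bounded function.

Here we show that for analytic flows with any scattering this never happens. Let $n^l_v(\omega)$ be the occupation number of the positive energy phonons emitted inside the horizon. Define

$$\beta_{\rm int}=-\limsup_{\omega\to\infty}\frac{\ln n_v^l}{\omega},\qquad \beta_{\rm ext}=-\limsup_{\omega\to\infty}\frac{\ln (1-\Gamma)}{\omega}. \tag{1.1}$$

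We call $T_{\rm int}=1/\beta_{\rm int}$ the interior temperature. It describes the tail of the spectrum, and no equilibrium is implied. We prove that both exponents are positive and that

$$\boxed{\ \beta_{\rm int}+\beta_{\rm ext}\le\beta_H\ } \tag{1.2}$$

so that $T_H<T_{\rm int}<\infty$. The density, flow speed and sound speed may all vary, they need not be monotonic, and the transverse momentum is arbitrary. No Born or WKB approximation is made.

Section II describes the model and the assumptions. Section III expresses the particle numbers in terms of scattering coefficients and bounds them from above. Section IV proves (1.2). Section V shows that it is sharp and gives applications. Section VI compares the results with earlier work.

## II. The Setting

We work in the hydrodynamic approximation, with $\hbar=k_B=1$. The condensate has density $n(x)$, sound speed $c(x)$ and velocity $-v_0(x)\hat x$, with $nv_0$ constant. The functions $c$ and $v_0$ are positive, $C^1$ and piecewise $C^2$, and have positive limits as $x\to\pm\infty$. In the exterior region $r$, where $x>0$, we have $c>v_0$. In the interior region $l$, where $x<0$, we have $c<v_0$. The surface gravity is $\kappa=d(c-v_0)/dx|_{x=0}>0$, and $\beta_H=2\pi/\kappa$.

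From the laboratory coordinates $(T,x)$ we pass to

$$t=T-\int\frac{v_0\,dx}{c^2-v_0^2},\qquad y=\int\frac{c\,dx}{c^2-v_0^2}. \tag{2.1}$$

In each region the tortoise coordinate $y$ runs from $-\infty$ at the horizon to $+\infty$. The integration constants are chosen so that $v=t+y$ is continuous across the horizon and so that

$$z=e^{2\kappa y}\ \text{ in } r,\qquad z=-e^{2\kappa y}\ \text{ in } l \tag{2.2}$$

is a regular coordinate there. Explicitly,

$$z\propto x\exp\int_0^x\Big[\frac{2\kappa c}{c^2-v_0^2}-\frac1{x'}\Big]dx'. \tag{2.3}$$

Let $Z=n/c$. A mode of the phase fluctuation with transverse momentum $k_\perp$ is proportional to $Z^{-1/2}e^{-i\omega t}\chi(y)$, where [3,4]

$$\chi''+(\omega^2-Q)\chi=0,\qquad Q=\frac{(\sqrt Z)''}{\sqrt Z}+k_\perp^2(c^2-v_0^2). \tag{2.4}$$

Primes denote $d/dy$. The first term of $Q$ is $-V_{\rm eff}$ in the notation of [3]. We write $Q_r(y)$ and $Q_l(y)$ for the potential in the two regions. The mass term has limits $Q_r(\infty)=m_r^2$ and $Q_l(\infty)=-m_l^2$, and the asymptotic wave numbers are

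$$k_r=\sqrt{\omega^2-m_r^2},\qquad k_l=\sqrt{\omega^2+m_l^2}. \tag{2.5}$$

Two conditions are assumed throughout.

**(A)** For $j=r,l$ and some $\delta>0$, $Q_j-Q_j(\infty)=O(|x|^{-2-\delta})$ at large $|x|$.

**(B)** The functions $c$ and $v_0$ are real analytic in some neighborhood of the horizon.

By (B) and (2.3), $x$ is an analytic function of $z$ near $z=0$. Since $d/dy=2\kappa z\,d/dz$, there is a single function $q(z)$, holomorphic in a disc about the origin and with $q(0)=0$, such that near the horizon

$$Q_r(y)=q(e^{2\kappa y}),\qquad Q_l(y)=q(-e^{2\kappa y}). \tag{2.6}$$

We call the profile *analytic* if it also satisfies the following condition.

**(C)** The functions $c$ and $v_0$ extend to bounded holomorphic functions in some strip about the real $x$ axis, and (A) holds uniformly in that strip.

Hyperbolic tangent profiles are analytic in this sense for every $k_\perp$. So is the arctangent profile studied for $k_\perp=0$ in [4].

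We call the case $k_\perp=0$ with $n/c$ constant *trivial*, since then $Q\equiv0$. It cannot occur at constant density, which is the setting of [3].

## III. Particle Numbers for a General Profile

### A. Scattering coefficients

Let $\psi_j$ be the solution of (2.4) in region $j$ that behaves as $e^{ik_jy}$ for $y\to+\infty$. The function $\mu=e^{-ik_jy}\psi_j$ obeys

$$\mu(y)=1+\int_y^\infty\frac{e^{2ik_j(s-y)}-1}{2ik_j}\,[Q_j(s)-Q_j(\infty)]\,\mu(s)\,ds. \tag{3.1}$$

For ${\rm Im}\,k_j\ge0$ and $k_j\neq0$ the kernel is bounded by $|Q_j-Q_j(\infty)|/|k_j|$, so the iteration converges. For real $\omega\ne0$ define $a_j$ and $b_j$ by

$$\psi_j\to a_je^{i\omega y}+b_je^{-i\omega y},\qquad y\to-\infty. \tag{3.2}$$

When $k_j$ is real, constancy of the Wronskian $W[f,g]=fg'-f'g$ gives $|a_j|^2-|b_j|^2=k_j/\omega$. For $\omega>m_r$ the gray-body factor is

$$\Gamma=\frac{k_r}{\omega|a_r|^2}=1-\Big|\frac{b_r}{a_r}\Big|^2, \tag{3.3}$$

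and it vanishes for $\omega<m_r$.

At large $\omega$, Eq. (3.1) gives $\psi_j(0)=1+O(1/\omega)$ and $\psi_j'(0)=i\omega+O(1)$. The analogous estimates hold for the solutions that behave as $e^{\pm i\omega y}$ at the horizon. Taking Wronskians at $y=0$ then gives

$$a_j=1+O(1/\omega),\qquad b_j=O(1/\omega). \tag{3.4}$$

This argument does not require the potential to be real.

### B. The Unruh state

The Unruh state [5] contains no quanta incoming from $x=+\infty$. On the past horizon it is the vacuum for the Kruskal coordinate $U=\mp e^{-\kappa u}/\kappa$, where $u=t-y$ and the upper sign refers to $r$.

Among its incoming modes with time dependence $e^{-i\omega t}$, $\omega>0$, exactly one has negative norm and so multiplies a creation operator. This mode is analytic in the upper half $U$ plane. On the past horizon it equals

$$\frac{e^{-i\omega u}}{\sqrt{4\pi\omega\,(e^{\beta_H\omega}-1)}}\times\begin{cases}1&\text{in } r,\\ e^{\beta_H\omega/2}&\text{in } l.\end{cases} \tag{3.5}$$

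The occupation number of each outgoing mode of positive norm is the squared modulus of its coefficient in this solution.

Leave aside the common normalization in (3.5). In $r$ the spatial part of the solution is $\psi_r/a_r$. Its reflected part, $(b_r/a_r)e^{-i\omega v}$, crosses the future horizon. Hence in $l$

$$\chi\to e^{\beta_H\omega/2}e^{i\omega y}+\frac{b_r}{a_r}e^{-i\omega y},\qquad y\to-\infty. \tag{3.6}$$

The coefficient of $e^{-ik_ly}$ in $\chi$ as $y\to+\infty$ is $W[\chi,\psi_l]/2ik_l$, which can be evaluated at the horizon. The outgoing modes are normalized with $(4\pi k_j)^{-1/2}$. We obtain

$$n_u^r=\frac{\Gamma}{e^{\beta_H\omega}-1},\qquad n_v^l=\frac{\omega}{k_l}\,\frac{|b_ra_l-e^{\beta_H\omega/2}a_rb_l|^2}{|a_r|^2\,(e^{\beta_H\omega}-1)}. \tag{3.7}$$

Conservation of the norm gives the number of negative energy phonons,

$$n_u^l=n_u^r+n_v^l. \tag{3.8}$$

These are the formulas of [3,4], written for a general potential. For example, the step model has $a_j=(\omega+k_j)/2\omega$ and $b_j=(\omega-k_j)/2\omega$, and (3.7) reproduces the corresponding expressions of [3]. In the Boulware state the interior numbers are $N_u^l=N_v^l=\omega|b_l|^2/k_l$.

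### C. Exponential decay

We say that $Q_j$ is *regular to width* $d$ if two conditions hold. First, it is holomorphic on the strip $|{\rm Im}\,y|\le d$. Second, at each end of the strip its difference from its limiting value is bounded by an integrable function of ${\rm Re}\,y$.

In this case the standard shift of contour [6] applies. Integrating (3.1), and its analogues at the horizon, along horizontal lines shows that the asymptotic forms of $\psi_j$ hold throughout the strip. Therefore $e^{k_jd}\psi_j(s+id)$ is the solution of type (3.1) for the complex potential $Q_j(s+id)$, with $s$ real. Its coefficient of $e^{-i\omega s}$ at the horizon is $e^{(k_j+\omega)d}b_j$. By (3.4) this is bounded, so $b_j=O(e^{-2d\omega})$.

If the two potentials are regular to widths $d_r$ and $d_l$, Eqs. (3.3) and (3.7) now give

$$\beta_{\rm ext}\ge4d_r,\qquad\beta_{\rm int}\ge\min(4d_l,\beta_H). \tag{3.9}$$

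For an analytic profile both widths can be taken positive. Indeed, in a sufficiently narrow strip $|{\rm Im}\,x|\le h$, the functions $c$ and $v_0$ are bounded away from zero. There $dx/dy=(c^2-v_0^2)/c$ is bounded by some constant $K$. Hence $x(y)$ continues to $|{\rm Im}\,y|<h/K$ and stays within $h$ of $x({\rm Re}\,y)$. Integrability at $+\infty$ follows from (C), because $|x|$ grows linearly with $y$. At $-\infty$ it follows from (2.6).

Analytic profiles therefore have no power law tails.

## IV. The Bound on the Interior Temperature

We now bound the production from below. This requires control of possible cancellations, both within $b_l$ and between the two terms in (3.7). The idea is to regard the whole amplitude in (3.7) as one analytic function of $\omega$. Its size at positive frequency is set by the interior spectrum, and its size at negative frequency is controlled by the exterior reflection. It cannot be too small on both sides.

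Subsections A to C use only conditions (A) and (B).

### A. Continuation around the horizon

Set $L=\beta_H/4=\pi/2\kappa$. By (2.6), $Q_r$ is holomorphic in a half plane ${\rm Re}\,y<y_1$, and there $Q_r(y-iL)=Q_l(y)$. Thus $\psi_r$ continues to this half plane, and $\psi_r(y-iL)$ solves the *interior* equation. Fix a real $y_0<y_1$ and define

$$G(\omega)=W[\psi_r(y-iL),\psi_l(y)]\big|_{y=y_0}. \tag{4.1}$$

Choose $\rho>\max(m_r,m_l)$ and let $D=\{{\rm Im}\,\omega\ge0,\ |\omega|\ge\rho\}$. On $D$ take the branches of (2.5) with $k_j\sim\omega$ at infinity. They satisfy ${\rm Im}\,k_j\ge0$ and are bounded away from zero.

By (3.1), $\psi_j(y_0)$ and $\psi_j'(y_0)$ are continuous on $D$, holomorphic in its interior, and bounded by $Ce^{C|\omega|}$. Here and below $C$ denotes a constant that may change from line to line. The potential is bounded on the segment from $y_0$ to $y_0-iL$. The transfer matrix along this segment is therefore entire in $\omega$, and by Gronwall's inequality it obeys a bound of the same form. It follows that $G$ is continuous on $D$, holomorphic inside, and satisfies

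$$|G(\omega)|\le Ce^{C|\omega|}. \tag{4.2}$$

For real $\omega\neq0$, the Frobenius method gives solutions near the horizon of the form $e^{\pm i\omega y}h_\pm(z)$, with $h_\pm$ holomorphic and $h_\pm(0)=1$. The shift $y\to y-iL$ thus multiplies $a_r$ by $e^{L\omega}$ and $b_r$ by $e^{-L\omega}$. For real $\omega$ with $|\omega|\ge\rho$,

$$G(\omega)=2i\omega\,\big[e^{-L\omega}b_ra_l-e^{L\omega}a_rb_l\big]. \tag{4.3}$$

Comparison with (3.7) gives, for $\omega\ge\rho$,

$$|G(\omega)|^2=8\omega k_l\,|a_r|^2\sinh(2L\omega)\;n_v^l(\omega). \tag{4.4}$$

The potentials are real, so $\omega\to-\omega$ conjugates $a_j$ and $b_j$. Hence, again for $\omega\geq\rho$,

$$G(-\omega)^*=2i\omega\,\big[e^{L\omega}b_ra_l-e^{-L\omega}a_rb_l\big]. \tag{4.5}$$

The growing exponential now multiplies the exterior coefficient $b_r$.

### B. The function $G$ vanishes identically only in the trivial case

Suppose $G\equiv0$. Equations (4.3) and (4.5) give $b_ra_l=a_rb_l=0$ for $\omega\ge\rho$. Since $|a_j|^2\geq k_j/\omega>0$, both $b_j$ vanish there.

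Now $2i\omega b_j=W[\psi_j,e^{i\omega y}h_+]$, and the poles of $h_+$ as a function of $\omega$ lie on the imaginary axis. So $b_j$ is holomorphic in the open first quadrant and continuous up to the positive real axis, at least away from $\omega=m_r$. By the reflection principle it vanishes identically.

If $k_\perp\ne0$, take $0<\omega<m_r$. Then $\psi_r$ is real, so $|a_r|=|b_r|=0$. This would make $\psi_r$ vanish, which is a contradiction.

If $k_\perp=0$, both potentials are reflectionless. Neither has a bound state, because for compactly supported $\chi$

$$\int\big(|\chi'|^2+Q_j|\chi|^2\big)\,dy=\int Z\,\big|(\chi/\sqrt Z)'\big|^2dy\ge0. \tag{4.6}$$

A real potential with $\int(1+|y|)|Q|\,dy<\infty$ and no bound states is uniquely determined by its reflection coefficient [7]. Therefore $Q_r=Q_l=0$. Then $\sqrt Z$ is linear in $y$ and bounded in each region. It is also continuous at the horizon, so it is constant. This is the trivial case.

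### C. The inequality

Assume now that the case is not trivial. Let $\gamma=\min(\beta_{\rm ext},\beta_H)$. By (3.4) and (3.7), $\beta_{\rm int}\ge0$. Choose a finite $\beta_0$ with $0\le\beta_0\le\beta_{\rm int}$, and any $\beta>\beta_0$. Define

$$E_\beta=\{\omega\ge\rho:\ n_v^l(\omega)>e^{-\beta\omega}\},\qquad \sigma_\beta=\liminf_{R\to\infty}\frac1{\ln R}\int_{E_\beta\cap[\rho,R]}\frac{d\omega}{\omega}. \tag{4.7}$$

The number $\sigma_\beta\in[0,1]$ is the lower logarithmic density of the frequencies at which the spectrum exceeds $e^{-\beta\omega}$.

Fix $\epsilon>0$. For all large $\omega$, Eqs. (3.3), (3.4), (4.4) and (4.5) give

$$\ln|G(\omega)|\le\Big[L-\frac\beta2+\frac{\beta-\beta_0}{2}\,\mathbf 1_{E_\beta}(\omega)+\epsilon\Big]\omega,\qquad \ln|G(-\omega)|\le\Big[L-\frac\gamma2+\epsilon\Big]\omega, \tag{4.8}$$

where $\mathbf 1_{E_\beta}$ is the indicator function of $E_\beta$.

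We combine these estimates by the classical argument of Carleman [8]. The map $\zeta=\omega+\rho^2/\omega$ takes $D$ onto the closed upper half plane, conformally in the interior. Write $g(\zeta)=G(\omega)$. The map is odd and $\zeta-\omega\to0$ at infinity. So (4.8) also holds for $g(\pm\zeta)$, with the overall factor $\omega$ replaced by $\zeta$, for all $\zeta$ above some $\zeta_0$.

By Subsection B there is an $s>0$ with $g(is)\ne0$. Consider the upper half disc of radius $R>s$. The harmonic measure at the point $is$ has, on the diameter, the even and nonnegative density

$$P_R(\zeta)=\frac s\pi\Big[\frac1{\zeta^2+s^2}-\frac{R^2}{R^4+s^2\zeta^2}\Big]. \tag{4.9}$$

The arc has harmonic measure $(4/\pi)\arctan(s/R)\le4s/\pi R$. On the arc $\ln|g|\le C(1+R)$ by (4.2). Since $\ln|g|$ is subharmonic,

$$\ln|g(is)|\le\int_{\zeta_0}^RP_R(\zeta)\,\ln|g(\zeta)g(-\zeta)|\,d\zeta+C. \tag{4.10}$$

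The constant is independent of $R$. It bounds the contributions of the arc and of $[-\zeta_0,\zeta_0]$.

From (4.9), $\int_{\zeta_0}^R|\zeta P_R-s/\pi\zeta|\,d\zeta$ is bounded as $R\to\infty$. Also $\omega\le\zeta$ and $d\zeta/\zeta\le d\omega/\omega$. Inserting (4.8) in (4.10) and using $4L=\beta_H$, we find

$$-C\le(\beta_H-\gamma-\beta+4\epsilon)\ln R+(\beta-\beta_0)\int_{E_\beta\cap[\rho,R]}\frac{d\omega}\omega. \tag{4.11}$$

Divide by $\ln R$, let $R\to\infty$, and then let $\epsilon\to0$. The result is

$$(\beta-\beta_0)\,\sigma_\beta\ge\beta+\gamma-\beta_H. \tag{4.12}$$

Since $\sigma_\beta\le1$, this gives $\beta_0+\gamma\le\beta_H$ for every admissible $\beta_0$. We have proved the following.

*Under conditions (A) and (B), in every nontrivial case,*

$$\beta_{\rm int}+\min(\beta_{\rm ext},\beta_H)\le\beta_H. \tag{4.13}$$

*Moreover, for every $\beta>\beta_{\rm int}$,*

$$\sigma_\beta\ge\frac{\beta+\gamma-\beta_H}{\beta-\beta_{\rm int}}. \tag{4.14}$$

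In particular, analyticity in an arbitrarily small neighborhood of the horizon already forces $T_{\rm int}\ge T_H$.

### D. Consequences for analytic profiles

Whenever $\beta_{\rm int}>0$, the minimum in (4.13) must be $\beta_{\rm ext}$. For an analytic profile both exponents are positive by Sec. III C. This gives the main result.

*For every analytic profile and every $k_\perp$, apart from the trivial case,*

$$0<\beta_{\rm int}\le\beta_H-\beta_{\rm ext}<\beta_H. \tag{4.15}$$

The same exponent governs the other interior spectra. For $n_u^l$ this follows from (3.8), since $n_u^r=O(e^{-\beta_H\omega})$. For the Boulware state it follows from (3.7), which gives

$$\sqrt{n_v^l}=[1+o(1)]\sqrt{N_v^l}+O(e^{-\beta_H\omega/2}).$$

Consequently, neither $n_u^l$ nor $n_v^l$ can be written as $F(\omega)/(e^{\beta_H\omega}-1)$ with $F$ bounded, or even with $F$ of subexponential growth. In the trivial case, by contrast, $n_v^l=0$ and $n_u^l$ is exactly Planckian. *An analytic flow therefore has a gray-body interior spectrum at $T_H$ if and only if $k_\perp=0$ and $n/c$ is constant.*

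The excess is not confined to a sparse sequence of frequencies. If $\beta_H-\beta_{\rm ext}<\beta<\beta_H$, then (4.14) shows that $n_v^l>e^{-\beta\omega}$ on a set of positive logarithmic density. On that set the phonons emitted inside outnumber those emitted outside by an exponentially growing factor.

If equality holds in (1.2), then $\sigma_\beta=1$ for every $\beta>\beta_{\rm int}$. For each $\epsilon>0$ the spectrum then lies between $e^{-(\beta_{\rm int}+\epsilon)\omega}$ and $e^{-(\beta_{\rm int}-\epsilon)\omega}$ on a set of logarithmic density one.

## V. Sharpness and Applications

The lower bounds (3.9), combined with (1.2), give estimates on both sides without solving the mode equation.

### A. Profiles that saturate the bound

Take $n$ and $v_0$ constant. Fix $\kappa>0$, $0<\theta<\pi$ and $0<\lambda<v_0/2\pi$. With principal logarithms, define a profile parametrically by

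$$c(z)=v_0-i\lambda\big[\ln(1-ze^{-i\theta})-\ln(1-ze^{i\theta})\big],\qquad x(z)=\int_0^z\frac{c^2-v_0^2}{2\kappa c}\,\frac{dz'}{z'}. \tag{5.1}$$

For real $z$ we have $dc/dz=2\lambda\sin\theta/(z^2-2z\cos\theta+1)>0$. The sound speed rises from $c_l=v_0-2\lambda\theta$ to $c_r=v_0+2\lambda(\pi-\theta)$. The function $x(z)$ is an increasing analytic bijection of the real line. The surface gravity is $\kappa$, and $z$ is the coordinate (2.2). Near each end $c$ is holomorphic in $1/z$, and hence in a decaying exponential of $x$. The profile is therefore analytic.

In the complex $z$ plane, $c$ is holomorphic away from the two rays $\arg z=\pm\theta$, and ${\rm Re}\,c>v_0-2\pi\lambda>0$. In the two sectors bounded by these rays, $Q-Q_j(\infty)=O(1/z)$. So $Q_r$ is regular to every width below $\theta/2\kappa$, and $Q_l$ to every width below $(\pi-\theta)/2\kappa$.

The resulting lower bounds (3.9) add up to $\beta_H$. By (1.2), both are equalities:

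$$\beta_{\rm ext}=\frac\theta\pi\,\beta_H,\qquad\beta_{\rm int}=\Big(1-\frac\theta\pi\Big)\beta_H. \tag{5.2}$$

Thus (1.2) is sharp for every $k_\perp$ and every ratio of the two exponents. At fixed $\kappa$, the interior temperatures of nontrivial analytic flows fill exactly the interval $(T_H,\infty)$, and monotonic profiles suffice to fill it.

### B. The hyperbolic tangent profile

Again take $n$ and $v_0$ constant. Let $c=v_0+\Delta\tanh(\kappa x/\Delta)$ with $0<\Delta<v_0$, so that $c_{r,l}=v_0\pm\Delta$. In the exterior, up to a real constant, Eq. (2.1) gives

$$2\kappa y=\ln(c-v_0)-\alpha_r\ln(c_r-c)-\alpha_l\ln(c-c_l)-\alpha_0\ln(c+v_0), \tag{5.3}$$

where $\alpha_j=c_j/(c_j+v_0)$ for $j=r,l$, and $\alpha_0=1-\alpha_r-\alpha_l>0$.

Continue (5.3) to the upper half $c$ plane, where $dy/dc\neq0$. On the boundary of that half plane, including $c=\infty$, either $y$ is infinite or ${\rm Im}(2\kappa y)$ takes one of the values

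$$0<\pi\alpha_r<\pi(1-\alpha_l)<\pi. \tag{5.4}$$

The value $0$ corresponds to the exterior and the value $\pi$ to the interior.

An open strip between two consecutive values contains no boundary value. Over such a strip, $y(c)$ is a proper local homeomorphism and hence a covering map. The strip is simply connected, so any local inverse extends to all of it. The physical function $c(y)$ therefore continues across the first strip from the exterior, and across the last strip from the interior, with ${\rm Im}\,c>0$. Schwarz reflection gives the continuation to the other side of each real axis.

At either end of a strip, $c$ must approach one of the logarithmic singularities of (5.3). By connectedness it approaches the same one as on the real axis, and by (5.3) it does so exponentially. Finally, $Q$ is a polynomial in $c$ and $1/c$. Hence $Q_j$ is regular to every width below $\pi\alpha_j/2\kappa$.

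Equations (3.9) and (1.2) give $\alpha_l\beta_H\le\beta_{\rm int}\le(1-\alpha_r)\beta_H$, that is,

$$1+\frac{c_r}{v_0}\ \le\ \frac{T_{\rm int}}{T_H}\ \le\ 1+\frac{v_0}{c_l}. \tag{5.5}$$

For this profile $T_{\rm int}>2T_H$, however small $\Delta$ is and whatever the transverse momentum. For $c_l=1/2$, $v_0=3/4$ and $c_r=1$, the ratio $T_{\rm int}/T_H$ lies between $7/3$ and $5/2$.

### C. Gravitational black holes with an inner horizon

Consider an asymptotically flat metric $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$. Suppose that the two outermost zeros of $f$ are simple, at $0<r_-<r_+$, and that $f$ is analytic on $[r_-,r_+]$. Let $\kappa_\pm=|f'(r_\pm)|/2$. A partial wave of a massless scalar field obeys the equation in (2.4) with

$$Q=f\Big[\frac{\ell(\ell+1)}{r^2}+\frac1r\frac{df}{dr}\Big].$$

Region $l$ is now $r_-<r<r_+$, and its outgoing modes are the Killing modes at $r_-$.

Sections III, IV A and IV C need only integrable potentials and Eq. (2.6). The first part of Sec. IV B shows that $G\equiv0$ would force $\Gamma\equiv1$. Moreover, $Q_l$ is real analytic, and near its two ends it is holomorphic in $e^{2\kappa_+y}$ and in $e^{-2\kappa_-y}$. It is therefore regular to a positive width. So for every partial wave that is not perfectly transmitted at all frequencies,

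$$\beta_{\rm ext}\le\beta_H-\beta_{\rm int}<\beta_H. \tag{5.6}$$

The Reissner-Nordström BH saturates this bound. Its partial waves are strongly reflected at low frequency, so (5.6) applies. Its tortoise coordinate is

$$y=r+\frac{\ln(r-r_+)}{2\kappa_+}-\frac{\ln(r-r_-)}{2\kappa_-}. \tag{5.7}$$

This function has no critical point in the upper half $r$ plane. Its finite boundary values have imaginary parts $0$, $\pi/2\kappa_+-\pi/2\kappa_-$ and $\pi/2\kappa_+$. The covering argument of Subsection B applies, with $Q_r=O(|y|^{-2})$ at infinity. Once more the bounds (3.9) add up to $\beta_H$, so for every $\ell$

$$\beta_{\rm int}=\frac{2\pi}{\kappa_-},\qquad\beta_{\rm ext}=\frac{2\pi}{\kappa_+}-\frac{2\pi}{\kappa_-}=8\pi M. \tag{5.8}$$

These are the values expected from the usual complex WKB rule [6] applied to the singularity at $r=0$, which provides a check on (1.2).

## VI. Conclusions

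The non-thermality found for two toy models in [3] is a property of every analytic acoustic BH in which there is any scattering, for massless and massive phonons alike. The power law tails of those models do not survive. They are replaced by an exponential tail with $T_H<T_{\rm int}<\infty$, tied to the exterior gray-body factor by the sharp inequality (1.2). The faster the exterior becomes transparent at high frequency, the hotter the interior must be.

Exact scattering coefficients were obtained for a particular exterior profile in [9]. In [10] that profile was joined to an interior one so that $c$ is $C^1$, but not analytic, at the horizon. The coefficients given there yield

$$1-\Gamma=\frac{\sinh^2[\pi\omega(1-v_0/c_r)/2\kappa]}{\sinh^2[\pi\omega(1+v_0/c_r)/2\kappa]},\qquad N_v^l=\frac{\sinh^2[\pi\omega(v_0/c_l-1)/2\kappa]}{\sinh(\pi\omega/\kappa)\,\sinh(\pi\omega v_0/\kappa c_l)}. \tag{6.1}$$

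That model has $\beta_{\rm ext}=\beta_Hv_0/c_r$ and $\beta_{\rm int}=\beta_H$, which violates (1.2). Condition (B) therefore cannot simply be dropped. It also follows that the interior tail of that model, which is exactly at $T_H$, is shared by no nontrivial analytic flow.

The closest earlier inequality is that of [11]. There the periodicity of the potential in imaginary $y$, together with its behavior near its poles, was used to argue that $\beta_{\rm ext}\le\beta_H$ for gravitational BHs and branes. The same periodicity underlies (2.6). Equation (1.2) adds the interior exponent to that bound, and its proof assumes nothing about the existence or type of complex singularities. Equation (5.6) shows that the exterior bound is strict when the interior is analytic up to a nondegenerate inner horizon.

Exterior reflection exponents have recently been computed for the Schwarzschild and Kerr geometries [12,13]. Non-thermal spectra inside charged BHs were studied in [14]. The continuation of modes around a horizon goes back to [5,15]. The new step here is to apply that continuation to the exact exterior solution and to use the analyticity in frequency of the resulting Wronskian.

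Our results concern exponents. They do not fix the prefactor of the tail or the frequency at which it sets in. They also assume a linear dispersion relation, so in a real condensate they apply only if the tail begins below the scale set by the healing length. In that regime, all three quantities in (1.2) can in principle be measured in the same flow.
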